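\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fO}{\mathfrak O}
\newcommand{\sM}{\mathsf M}
\newcommand{\Amax}{\mathcal A_{\rm max}}
\newcommand{\Lreg}{\mathfrak L_{\rm reg}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\bf Regular dynamics for QCD with unbounded interactions on an infinite lattice}
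\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grundling and Rudolph constructed the infinite volume dynamics of Hamiltonian lattice QCD for bounded interactions, on a field algebra which is defined through the dynamics and has nonphysical representations. We remove these restrictions. We give an explicit separable nuclear C*-algebra, independent of the Hamiltonian, all of whose representations are regular. It describes electric fields which grow with a power of the distance less than two, and this includes all states of bounded electric energy density. On this algebra the local time evolutions converge pointwise in norm to a strongly continuous automorphism group, for a class of unbounded interactions containing the $\theta$-term and the Symanzik improved electric energy. The exponent two is optimal for this class, and with a $\theta$-term the convergence theorem is false on the algebras used previously. For bounded interactions no growth condition is needed, and we obtain a C*-dynamical system which carries all the regular representations and no others. Ground states and KMS states exist, also subject to the Gauss law.
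\end{abstract}

\section{Introduction}

Grundling and Rudolph \cite{GR17} showed that the Kogut--Susskind Hamiltonian of QCD generates a dynamics on the infinite lattice $\Z^3$. By their Theorem~3.2, the time evolutions $\alpha^S_t$ of the finite sublattices $S$ converge pointwise in norm, uniformly for bounded $t$, on the quasi-local algebra $\Amax$. The limit is strongly continuous on the subalgebra $\fA_\Lambda$ generated by the orbits of the local algebras $\fA_S$, and it has regular ground states. This result has three limitations.
\begin{itemize}
\item The algebra $\fA_\Lambda$ has nonregular representations, in which some electric fields do not exist. The earlier field algebra of \cite{GR13} has only regular representations, but no dynamics was constructed on it.
\item The algebra $\fA_\Lambda$ is defined only implicitly, through the dynamics.
\item The interaction between links must be bounded. This excludes the $\theta$-term \cite{Kan}, which is linear in the electric field, and the improved electric energy \cite{LGKS,CLLL}.
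\end{itemize}

We remove all three. We define explicit C*-algebras $\fL_\gamma$, which impose a soft cutoff of order $|x|^\gamma$ on the electric field at $x$, and a larger algebra $\Lreg$ which allows any growth. They have only regular representations. Every regular representation comes from $\Lreg$, and every state of bounded electric energy density comes from $\fL_2$.

Our main result is Theorem~\ref{main}. It says that $\alpha^S_t$ converges in norm on $\fL_2$ to a strongly continuous automorphism group, for any finite range polynomial interaction of quarks and links, any gluonic terms linear in the electric field, and the improved electric energy. For the Hamiltonian of \cite{GR17} the same holds on $\Lreg$. Two counterexamples delimit the result. The exponent $2$ cannot be increased for this class of interactions (Theorem~\ref{sharp}). Moreover, once a $\theta$-term is added, the convergence statement of \cite{GR17} fails even for elements of $\fA_S$ (Theorem~\ref{theta}), so a different algebra is needed.

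The local algebras $\fA_S$ are multipliers of our field algebra, as in \cite{GR13}, and are not subalgebras of it. We show in Sect.~\ref{Reg} that this cannot be avoided if all representations are to be regular.

For bounded interactions with unbounded on-site terms, the general theory is in \cite{NS,NSY}. Buchholz \cite{Bu} built C*-dynamical systems for oscillator lattices inside the resolvent algebra, which also has nonregular representations. The closest results for unbounded interactions concern other models. For the Bose--Hubbard model, Deuchert, Lampart and Lemm \cite{DLL} obtain an automorphism group which is discontinuous in time. They recover continuity in the representations of invariant states with moment bounds, and they construct KMS states. For the lattice $\phi^4$ model, Lemm and Siebert \cite{LS} construct the evolution of states with sufficiently many bounded energy moments. We know of no earlier construction of the infinite volume dynamics with a $\theta$-term.

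Several ideas come from earlier work. Realizing regular representations through a multiplier algebra is the semi-host algebra approach of \cite{GN,GR13}. The inductive limit defining $\fL_\gamma$ has the form of one studied by R{\o}rdam \cite{Ro} for other purposes. Lemma~\ref{moments} is a gauge field analogue of the particle number bounds in \cite{KVS,EL}, and its weights are those of \cite{EL}. Comparing two local dynamics by iterating the equations of motion is a method from classical lattice dynamics \cite{LLL,MPPT}. Velocities given by the square root of a product of couplings appear in \cite{PHKM}, and unbounded velocities in \cite{EG}. Theorem~\ref{theta} uses a classical limit in the manner of Hepp \cite{He}, and the limit argument for equilibrium states follows \cite{PS}.

In Sect.~\ref{Kin} we state the model, define the field algebras and determine the representations which they carry. Sect.~\ref{Dyn} contains the existence theorem, the two counterexamples, and the construction of ground and KMS states. The Gauss law is enforced in Sect.~\ref{Gauge}. Two auxiliary lemmas are proven in the Appendix.

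\section{The Kinematics Field Algebra}\label{Kin}

\subsection{The lattice model.}

We use the kinematics of \cite{GR17}. The sites are $\Lambda^0=\Z^3$, with the maximum norm $|x|$. A link $\ell=(x,i)\in\Lambda^1$ runs from $x_\ell:=x$ to $x+e_i$. We put $\ell^\pm:=(x\pm e_i,i)$ and $\langle\ell\rangle:=2+|x_\ell|$. Let $\cS$ be the directed set of finite connected subgraphs, and write $S\nearrow\Z^3$ for limits along $\cS$. The cube $[-n,n]^3$ is denoted by $S_n$, and $[\,\cdot\,]$ denotes closed linear span.

Let $G\subset U(d)$ be a nontrivial compact connected Lie group, and let $T^a$ be a Hermitian basis of $i\mathfrak g$ with $\tr T^aT^b=\delta_{ab}$. On $L^2(G)$ we have the matrix $U$ of multiplication operators and the electric fields
\[
E^a\phi(U):=-i\tfrac{d}{d\tau}\phi(e^{i\tau T^a}U)\big|_{0},\qquad
\tilde E^a\phi(U):=-i\tfrac{d}{d\tau}\phi(Ue^{i\tau T^a})\big|_{0}.
\]
They satisfy
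\begin{equation}\label{CR}
[E^a,U]=T^aU,\qquad \tilde E^a=\sum_b\tr(T^bUT^aU^*)E^b,\qquad E^2:=\sum_aE^aE^a=\tilde E^2 .
\end{equation}
Each link $\ell$ carries copies $U_\ell,E_\ell,\tilde E_\ell$ of these operators. We put $n_\ell:=(1+E_\ell^2)^{1/2}$, and we let $\Pi_\ell$ be the projection onto the constant functions of the link $\ell$.

By the Peter--Weyl theorem, $L^2(G)$ is a sum of finite dimensional components labelled by highest weights $\lambda$. On such a component $n_\ell$ is a scalar of size $|\lambda|+O(1)$. The electric fields preserve the components and are bounded there by $n_\ell$. An entry of $U_\ell$ or $U_\ell^*$ shifts $\lambda$ by one of finitely many weights, so it changes $n_\ell$ by a bounded amount.

Each site carries a CAR field $\psi(x)$ with a fixed finite number of components. The Hilbert space is $\cH=\cH_{\rm Fock}\otimes\bigotimes_\ell L^2(G)$, where the reference vector $\Omega$ is the product of the Fock vacuum and the constant functions. If $\fF_S$ is the matrix algebra of the fermions in $S$, we put
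\[
\fA_S:=\fF_S\otimes\mathcal K\Big(\bigotimes_{\ell\in S}L^2(G)\Big),\qquad
\cB_S:=M(\fA_S),\qquad \Amax:=\overline{\bigcup_{S\in\cS}\cB_S}\subset\cB(\cH).
\]
Restriction to $\cH_S:=[\fA_S\Omega]$ identifies $\fA_S$ with $\mathcal K(\cH_S)$ and $\cB_S$ with $\cB(\cH_S)$.

The entries of $U_\ell,U^*_\ell,\psi(x),\psi(x)^*$ will be called \emph{fields of degree} $0$, and $E^a_\ell,\tilde E^a_\ell$ \emph{fields of degree} $1$. They are located at $x_\ell$ or $x$. A \emph{word} is a product of fields of degree $0$. In suitable units of time, the local Hamiltonians are
\begin{equation}\label{Ham}
H_S=\frac12\sum_{\ell\in S}E_\ell^2-\frac\sigma2\sum_{\ell,\ell^-\in S}\big(E_\ell-\tilde E_{\ell^-}\big)^2+\sum_{Z\subset S}\Phi_Z,\qquad \sigma<\tfrac14 .
\end{equation}

\begin{Definition}\label{adm}
The interaction $\Phi=(\Phi_Z)_{Z\in\cS}$ is {\bf admissible} if it vanishes when the diameter of $Z$ exceeds some $r\geq1$, and each $\Phi_Z$ is symmetric, even in the fermions, and a linear combination of the following terms in the fields of $Z$:
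\begin{itemize}
\item[\rm(I0)] words;
\item[\rm(I1)] terms $WE^a_\ell$, where $W$ is a word without fermions;
\item[\rm(I2)] only if $\sigma=0$, terms $\psi(x)^*D\psi(x)$ with real coefficients, where $D$ is a linear combination of the $E^a_\ell,\tilde E^a_\ell$ with constant Hermitian matrices as coefficients.
\end{itemize}
The number of terms, their lengths and all coefficients are bounded uniformly in $Z$. We call $\Phi$ {\bf bounded} if only {\rm(I0)} occurs.
\end{Definition}

The Hamiltonian of \cite{GR17} has $\sigma=0$ and bounded $\Phi$. Larger Wilson loops and Wilson or staggered quarks also give terms (I0). The improved electric energy of \cite{LGKS} is the case $\sigma=\frac1{12}$. The electric part of a Pauli (clover) term is of type (I2). The $\theta$-term of \cite{Kan} is of type (I1). With the incoming electric field transported to $x$, and constants absorbed into $\theta$, it reads
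\begin{equation}\label{thetaterm}
\theta\sum_{x,i,a}\big(E^a_{(x,i)}+\tilde E^a_{(x-e_i,i)}\big)B^a_i(x),\qquad B_i^a(x):={\rm Im}\tr\big(T^aU_{\square(x,i)}\big).
\end{equation}
Here $U_{\square(x,i)}$ is the holonomy, based at $x$, of the plaquette spanned by $e_j,e_k$ with $(i,j,k)$ cyclic. The summand for $(x,i)$ is assigned to the graph $Z$ formed by its six links.

The operator $H_S$ is symmetric and elliptic on a compact manifold. It is therefore essentially selfadjoint on the smooth vectors, and $e^{itH_S}\in\cB_S$ acts smoothly on them. If $|S|$ is the number of sites of $S$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{stab}
H_S\geq C^{-1}\sum_{\ell\in S}n_\ell^2-C|S|,\qquad (\Omega,H_S\Omega)\leq C|S|.
\end{equation}
Constants $C$ may change from line to line, and they never depend on the volume.

\subsection{Field algebras with soft cutoffs.}

A \emph{profile} is a function $\rho$ on $\Lambda^1$ with $\rho_\ell\geq\langle\ell\rangle^\gamma$ for some $\gamma>0$. For a set $\Gamma$ of links, $c\geq1$ and $0\leq s<1$, we define
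\[
N_\Gamma:=\sup_{\ell\in\Gamma}\frac{\log n_\ell}{\log\rho_\ell},\qquad
P^\Gamma_{c,s}:=\prod_{\ell\in\Gamma}\one(n_\ell\leq c\rho_\ell^{\,s}),
\]
with $N_\emptyset=0$. These operators are well defined, because $\cH$ has a basis of joint eigenvectors of the $n_\ell$, on each of which $n_\ell=1$ for almost all $\ell$. We omit $\Gamma$ when $\Gamma=\Lambda^1$, and we write $S$ and $S^c$ for the sets of links inside and outside $S$. Note that $P^S_{c,s}\in\fA_S$ and $P_{1,s}=\one(N\leq s)$. Extending functions on $[0,1)$ by zero, we put
\[
\fL^\rho_S:=\big[Af(N_{S^c})\;\big|\;A\in\fA_S,\ f\in C_c[0,1)\big],\qquad
\fL_\rho:=\overline{\bigcup_{S\in\cS}\fL^\rho_S},\qquad
\Lreg:=C^*\Big(\bigcup_\rho\fL_\rho\Big).
\]
For $\rho_\ell=\langle\ell\rangle^\gamma$ we write $\fL_\gamma$ in place of $\fL_\rho$.

\begin{Lemma}\label{structure}
\begin{itemize}
\item[\rm(i)] $\fL_\rho$ is a separable nuclear C*-algebra. It is the closed span of the operators $Af(N)B$ with $A,B\in\fA_S$, $S\in\cS$ and $f\in C_c[0,1)$.
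\item[\rm(ii)] For $\fL=\fL_\rho$ or $\Lreg$ we have $\Amax\subset M(\fL)$, and $[\fA_S\fL]=\fL$ for all $S$.
\item[\rm(iii)] If $L\in\fL_\rho$, then $\|(1-P_{c,s})L\|\to0$ as $c\to\infty$, $s\to1$. Conversely, for all $c,s$ there is an $L\in\fL_\rho$, a function of the $n_\ell$, with $P_{c,s}\leq L\leq1$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Each $\fL^\rho_S$ is the tensor product of $\fA_S$ with a separable commutative algebra. For $R\subset S$ and $A\in\fA_R$ we have
\[
Af(N_{R^c})=\sum_{\tau<1} A\,\one(N_{S\setminus R}=\tau)\,f\big(\max(\tau,N_{S^c})\big).
\]
The sum is finite and $A\,\one(N_{S\setminus R}=\tau)\in\fA_S$. Hence $\fL^\rho_R\subset\fL^\rho_S$, and the inductive limit is separable and nuclear. The same expansion gives $f(N)\in\fL^\rho_S$. Finally, $\Pi_S:=\prod_{\ell\in S}\Pi_\ell$ satisfies $\Pi_Sf(N)=\Pi_Sf(N_{S^c})$ and $[\fA_S\Pi_S\fA_S]=\fA_S$.

(ii) This follows from $\cB_R\fA_S\subset\fA_S=[\fA_R\fA_S]$ for $R\subset S$.

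(iii) The first claim is clear for $L=Af(N_{S^c})$, as $A$ is compact on $\cH_S$. For the second, fix $s<s'<1$ and choose $S$ such that $c\rho_\ell^s\leq\rho_\ell^{s'}$ outside $S$. Take $L=P^S_{c,s}f(N_{S^c})$, where $0\leq f\leq1$ and $f=1$ on $[0,s']$.
\end{proof}

\subsection{Regular representations.}\label{Reg}

As in \cite{GR17}, a representation $\pi$ of $\Amax$ is \emph{regular} if it is nondegenerate on every $\fA_S$. It is then normal on every $\cB_S$. We call it \emph{$\rho$-tempered} if in addition the projections $\pi[P_{c,s}]:=\inf_S\pi(P^S_{c,s})$ have supremum $1$. We say that $\pi$ \emph{comes from} $\fL$ if it is the canonical extension to $\Amax\subset M(\fL)$ of a nondegenerate representation of $\fL$. We do not claim that the latter is unique.

\begin{Theorem}\label{reps}
A representation of $\Amax$ comes from $\Lreg$ iff it is regular, and it comes from $\fL_\rho$ iff it is regular and $\rho$-tempered. If a state $\omega$ of $\Amax$ has bounded electric energy density, i.e.
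\begin{equation}\label{density}
\sup_{\ell,\,M}\ \omega\big(\min(n_\ell^2,M)\big)<\infty,
\end{equation}
then its GNS representation comes from $\fL_\gamma$ for every $\gamma>3/2$.
\end{Theorem}

\begin{proof}
Necessity follows from Lemma~\ref{structure}(ii),(iii), since $1-P^S_{c,s}\leq1-P_{c,s}$.

Let $\pi$ be regular. For $X\in\cB(\cH)$ let $\cE_S(X)\in\cB_S$ be its compression to $\cH_S$. If $R\subset S$, then each $\fL^\rho_R$ preserves $\cH_S$, so $\cE_S$ is a *-homomorphism on $C^*(\bigcup_\rho\fL^\rho_R)$. On generators it is given by
\[
\cE_S\big(Af(N_{R^c})\big)=Af(N_{S\setminus R}).
\]
The operators $\pi(\min(N_{S\setminus R},1))$ commute and increase with $S$. Hence the strong limit $\hat\pi(L):=\lim_S\pi(\cE_S(L))$ exists on generators, and so on all of $\Lreg$. It is a representation, and $\hat\pi(BL)=\pi(B)\hat\pi(L)$ for $B\in\Amax$.

It remains to check nondegeneracy. If $P_{c,s}\leq L\leq1$, then $\pi[P_{c,s}]\leq\hat\pi(L)\leq1$. Thus $\hat\pi$ is nondegenerate on $\fL_\rho$ when $\pi$ is $\rho$-tempered. In general, given a vector $\Psi$ and $\eps>0$, regularity allows us to choose $\rho$ so large that $\sum_\ell\|\pi(\one(n_\ell>\rho_\ell^{1/2}))\Psi\|^2<\eps$. Then $\|(1-\pi[P_{1,1/2}])\Psi\|^2<\eps$, so $\hat\pi$ is nondegenerate on $\Lreg$.

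Now assume \eqref{density}, and let $(\pi,\cH_\omega,\Omega_\omega)$ be the GNS data. By Chebyshev's inequality $\omega(P^S_{c,0})\to1$ as $c\to\infty$. So $\pi(\cB_S)\Omega_\omega\subset[\pi(\fA_S)\cH_\omega]\subset[\pi(\fA_R)\cH_\omega]$ for $R\subset S$, and $\pi$ is regular. If $2\gamma s>3$, then
\begin{equation}\label{tight}
\|(1-\pi[P_{c,s}])\Omega_\omega\|^2\leq Cc^{-2}\sum_\ell\langle\ell\rangle^{-2\gamma s}\longrightarrow0\qquad(c\to\infty).
\end{equation}
Thus $\Omega_\omega$ lies in $[\hat\pi(\fL_\gamma)\cH_\omega]$. This space is $\pi(\Amax)$-invariant, hence equal to $\cH_\omega$.
\end{proof}

A C*-algebra on $\cH$ which contains $\fA_S$ and $\fA_{S'}$ as subalgebras, for disjoint links $S,S'$, always has nonregular representations. Otherwise an approximate identity $(e_i)$ of $\fA_S$ would be one for the whole algebra, whereas $\|(1-e_i)\Pi_{S'}\|=1$.

\section{Dynamics}\label{Dyn}

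We treat two cases together.
\begin{itemize}
\item[(A)] $\Phi$ is admissible, $\rho_\ell=\langle\ell\rangle^\gamma$ with $0<\gamma\leq2$, and $\fL=\fL_\gamma$.
\item[(B)] $\Phi$ is bounded, $\rho$ is any profile, and $\fL=\fL_\rho$ or $\fL=\Lreg$.
\end{itemize}

\subsection{The local dynamics automorphism groups.}

Put $\alpha^S_t:={\rm Ad}\,e^{itH_S}$. For $A\in\fA_S$ the map $t\mapsto e^{itH_S}A$ is norm continuous. By Lemma~\ref{structure}(ii), $\alpha^S$ is therefore a strongly continuous automorphism group of $\fL$.

Calculations with unbounded operators are done on the smooth vectors of $\cH_V$, where $V$ is any cube containing all the graphs and links involved. There $P_{c,s}$ acts as the finite rank projection $P^V_{c,s}$. As $\|XP_{c,s}\|\leq\|XP^V_{c,s}\|$ for $X\in\cB_V$, the resulting estimates hold on $\cH$. For a link $y$ and an integer $k\geq1$ we define
\[
K_y:=k+\sum_{\ell\in V}w_\ell n_\ell,\qquad
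w_\ell:=\begin{cases}e^{-|x_\ell-x_y|}&\text{in case (A),}\\ \delta_{\ell y}&\text{in case (B).}\end{cases}
\]
In both cases
\begin{equation}\label{KP}
n_y\leq K_y\qquad\text{and}\qquad\|K_yP_{c,s}\|\leq k+Cc\rho_y^{\,s}.
\end{equation}

\begin{Lemma}\label{moments}
There is a constant $C_0$, independent of $k,y,S,V$, such that
\[
\|K_y^je^{itH_S}\Psi\|\leq e^{C_0j|t|}\|K_y^j\Psi\|\qquad(0\leq j\leq k).
\]
For a word $W$ we have $\|K_y^jW\Psi\|\leq C\|K_y^j\Psi\|$, where $C$ depends only on $G$ and the length of $W$.
\end{Lemma}

\begin{proof}
Let $Q_\lambda$, $\lambda=(\lambda_\ell)_{\ell\in V}$, be the joint Peter--Weyl projections, and let $K(\lambda)$ be the value of $K_y$ on $Q_\lambda$. The first two sums in \eqref{Ham} commute with all $Q_\lambda$. Given $Z$ and $\lambda$, at most $C$ labels $\lambda'$ have $Q_{\lambda'}\Phi_ZQ_\lambda\neq0$. For these, $|K(\lambda')-K(\lambda)|\leq Cw_Z$, where $w_Z:=\max_{\ell\in Z}w_\ell\leq1$. Since $K(\lambda)\geq k\geq j$, it follows that
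\begin{equation}\label{ratio}
K(\lambda')^{2j}\leq CK(\lambda)^{2j},\qquad |K(\lambda')^{2j}-K(\lambda)^{2j}|\leq Cj\,w_ZK(\lambda)^{2j-1}.
\end{equation}
The first inequality holds in the same way for $W$, whose block matrix has boundedly many nonzero entries in each row and column. This proves the second claim.

Put $\Psi_t:=e^{itH_S}\Psi$. The numbers $b_Z(\lambda,\lambda'):=|K(\lambda')^{2j}-K(\lambda)^{2j}|\,\|Q_{\lambda'}\Phi_ZQ_\lambda\|$ are symmetric in $\lambda,\lambda'$. Hence
\[
\Big|\frac d{dt}\|K_y^j\Psi_t\|^2\Big|\leq\sum_{Z,\lambda,\lambda'}b_Z(\lambda,\lambda')\|Q_\lambda\Psi_t\|\,\|Q_{\lambda'}\Psi_t\|
\leq\sum_\lambda\|Q_\lambda\Psi_t\|^2\sum_{Z,\lambda'}b_Z(\lambda,\lambda').
\]
In case (A) we have $w_Z\|\Phi_ZQ_\lambda\|\leq C\sum_{\ell\in Z}w_\ell n_\ell(\lambda)$, because $\Phi_Z$ has degree at most one and $w_Z\leq e^rw_\ell$ for $\ell\in Z$. In case (B) we have $\sum_Zw_Z\|\Phi_Z\|\leq C$. In both cases $\sum_Zw_Z\|\Phi_ZQ_\lambda\|\leq CK(\lambda)$. By \eqref{ratio} the inner sum is at most $CjK(\lambda)^{2j}$, and Gronwall's lemma applies.
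\end{proof}

\subsection{Existence of the global dynamics automorphism group.}

To compare two local dynamics we use
\[
u_t:=e^{-itH_S}e^{itH_{S'}},\qquad\text{so that}\qquad\|\alpha^{S'}_t(L)-\alpha^S_t(L)\|=\|[L,u_t]\|.
\]
Exchanging $S$ and $S'$ replaces $u_t$ by $u_t^*$. In the following Lieb--Robinson bound, $k$ steps across the lattice cost only about $k/2$ powers of the electric field. This is the source of the exponent $2$.

\begin{Lemma}\label{LR}
There are constants $b\in\mathbb N$ and $C$ with the following property. Let $X$ be a field located at $x$, let $k\geq2$ and $n=|x|+bk$, and let $S,S'\supset S_n$. Then in case {\rm(A)}
\begin{equation}\label{LRA}
\|[X,u_t]P_{c,s}\|\leq\frac{\big(C|t|e^{C|t|}\big)^k}{k!}\,\big(k+c\,n^{\gamma s}\big)^{2+k/2}.
\end{equation}
In case {\rm(B)} the left side is at most $C'(1+|t|)(C|t|)^k/k!$, where $C'$ may depend on $X,c,\rho$.
\end{Lemma}

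\begin{proof}
We take $t\geq0$, as negative times are treated in the same way. Assume first that $\sigma=0$, and take any $b\geq r$.

\emph{Equations of motion.} Let $\mathbf X$ be one of the matrices $U_\ell,\overline{U}_\ell$, one of the columns $(\psi_j(x))_j$, $(\psi_j(x)^*)_j$, or a single field of degree $1$. If it is located in $S_{n-r}$, then
\begin{equation}\label{eom}
i[H_S,\mathbf X]=i[H_{S'},\mathbf X]=iD\mathbf X+Y,
\end{equation}
where $D$ and $Y$ involve only fields within distance $r$ and have the following form.
\begin{itemize}
\item If $\mathbf X$ has degree $0$, then $D$ is a symmetric matrix operator which is affine in the $E,\tilde E$ with constant coefficients, and the entries of $Y$ are combinations of words.
\item If $\mathbf X$ has degree $1$, then $D=0$, and $Y$ is a combination of terms $W$ and $WE^a_{\ell'}$ with words $W$.
\end{itemize}
Indeed, for $U_\ell$ the relations \eqref{CR} give $D=\sum_a(T^aE_\ell^a-\frac12T^aT^a)$. For $\overline U_\ell$ one replaces $T^a$ by $-\overline{T^a}$. For the fermions $D$ comes from (I2), while (I1) does not contribute. The electric fields commute with all $E_\ell^2$.

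From $\dot u_t=-i(H_Su_t-u_tH_{S'})$ and \eqref{eom} we obtain
\[
\tfrac d{dt}[\mathbf X,u_t]=-i(H_S-D)[\mathbf X,u_t]+i[\mathbf X,u_t]H_{S'}+i[D,u_t]\mathbf X+[Y,u_t].
\]
Put $\Psi_\tau:=e^{i(t-\tau)H_{S'}}\Psi$ and $\Xi(\tau):=[\mathbf X,u_\tau]\Psi_\tau$. Then $\Xi(0)=0$ and
\[
\dot\Xi=-i(H_S-D)\Xi+\big(i[D,u_\tau]\mathbf X+[Y,u_\tau]\big)\Psi_\tau .
\]
Since $H_S-D$ is symmetric, the first term does not change the norm of $\Xi$. Therefore
\begin{equation}\label{duhamel}
\|[\mathbf X,u_t]\Psi\|\leq\int_0^t\big\|\big(i[D,u_\tau]\mathbf X+[Y,u_\tau]\big)\Psi_\tau\big\|\,d\tau .
\end{equation}
By the Leibniz rule, each entry of the integrand is a combination of boundedly many vectors
\begin{equation}\label{types}
W[X',u_\tau]W'\Psi_\tau\qquad\text{and}\qquad W[X',u_\tau]W'E^a_{\ell'}\Psi_\tau,
\end{equation}
where $X'$ is a field and $W,W'$ are words of bounded length. The second type occurs only when $\mathbf X$ has degree $1$ and $X'$ has degree $0$.

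\emph{Iteration.} In case (A) put $\|\Psi\|_j:=\max_{|x_y|\leq n}\|K_y^j\Psi\|$ for $0\leq j\leq k$. These norms increase with $j$. By Lemma~\ref{moments}, the words $W'$ are bounded in them and $\|\Psi_\tau\|_j\leq e^{C_0k(t-\tau)}\|\Psi\|_j$. As $E^a_\ell$ commutes with $K_y$, H\"older's inequality gives, for $|x_\ell|\leq n$,
\[
\|E^a_\ell\Psi\|_{j-1}\leq\max_y\|K_y^{j-1}K_\ell\Psi\|\leq\|\Psi\|_j .
\]
We claim that for $0\leq m\leq k$ and every field $X$ located in $S_{n-mr}$,
\begin{equation}\label{induction}
\|[X,u_t]\Psi\|\leq2\,\frac{(C_1t)^m}{m!}\,e^{2C_0kt}\,\|\Psi\|_{j(m,X)},\qquad j(m,X):=\Big\lceil\frac{m+\deg X}2\Big\rceil .
\end{equation}
For $m=0$ this follows from Lemma~\ref{moments}. Assume it for $m$, and insert it into \eqref{duhamel}. For the first type in \eqref{types} we have $j(m,X')\leq\lceil(m+1)/2\rceil\leq j(m+1,X)$. For the second type we have $j(m,X')+1=\lceil m/2\rceil+1=j(m+1,X)$. Hence the integrand is at most
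\[
C\,\frac{(C_1\tau)^m}{m!}\,e^{2C_0kt}\,\|\Psi\|_{j(m+1,X)},
\]
with $C$ independent of $m,k,C_1$. Taking $C_1\geq C$ completes the induction. Now \eqref{LRA} follows from the case $m=k$ and \eqref{KP}.

In case (B) the operator $Y$ is always bounded, so the second type in \eqref{types} is absent. For $X$ of degree $1$ the commutators $[H_S,X]$ and $[H_{S'},X]$ are bounded, so $\|[X,u_t]\|\leq C(1+t)$ for every field. The same induction in the operator norm gives $\|[X,u_t]\|\leq C(1+t)(C_1t)^k/k!$.

\emph{The case $\sigma\neq0$.} The proofs so far, including that of Lemma~\ref{moments}, remain valid if there are six group variables per site and the electric energy is any combination of their Casimir operators with bounded real coefficients. All they need is a domain of smooth vectors which is invariant under the fields and on which the unitary groups act smoothly. We reduce to this situation.

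Adjoin a variable $g_\ell\in G$ for each $\ell$ such that $\ell$ or $\ell^-$ lies in $V$, and put $\hat U_\ell:=g_\ell^{-1}U_\ell\, g_{\ell^+}$. The substitution $(g,U)\mapsto(g,\hat U)$ preserves Haar measure. Let $F_\ell,\hat E_\ell$ be the electric fields of the new variables $g_\ell,\hat U_\ell$, and let $F^0_\ell$ be the electric field of $g_\ell$ at fixed $U$. Omitting terms for links outside $V$, we have
\[
E^b_\ell=\sum_a\tr(T^bg_\ell T^ag_\ell^*)\hat E^a_\ell,\qquad\hat E_\ell^2=E_\ell^2,\qquad F_\ell=F^0_\ell+E_\ell-\tilde E_{\ell^-}.
\]
Define
\[
\hat H_S:=\frac12\sum_{\ell\in S}\hat E_\ell^2-\frac\sigma2\sum_{\ell,\ell^-\in S}F_\ell^2+\sum_{Z\subset S}\Phi_Z .
\]
In the variables $(g,\hat U)$ this has the required form, and the terms (I0), (I1) keep their type. In the variables $(g,U)$ it preserves each Peter--Weyl component in $g$, and it is elliptic in $U$ there, with the principal symbol of $H_S$. The finite sums of smooth vectors from these components form the required domain.

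On functions which do not depend on $g$ we have $\hat H_S=H_S$ and $F_\ell=E_\ell-\tilde E_{\ell^-}$. Thus the range of $P_{c,s}$ is invariant under the new Casimir operators, and in case (A) they obey the same cutoff there up to a constant factor. So \eqref{KP} and \eqref{induction} hold for the new variables, as does the operator norm bound in case (B). Each original field is a combination of terms $W$ and $W\hat E^a_\ell$ in the new fields within distance one. One more application of the Leibniz rule, with $b$ enlarged, gives the lemma. The highest norm index needed is $\lceil k/2\rceil+1\leq\min(k,2+k/2)$.
\end{proof}

\begin{Theorem}\label{main}
Assume {\rm(A)} or {\rm(B)}. For every $L\in\fL$ the norm limit
\[
\alpha_t(L):=\lim_{S\nearrow\Z^3}\alpha^S_t(L)
\]
exists, uniformly for $t$ in bounded intervals, and $\alpha$ is a strongly continuous automorphism group of $\fL$. For every $A\in M(\fL)$, in particular for $A\in\Amax$, we have $\alpha^S_t(A)\to\alpha_t(A)$ strictly, hence strongly in every nondegenerate representation of $\fL$.
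\end{Theorem}

\begin{proof}
It suffices to prove convergence on $\fL_\rho$, since these algebras generate $\Lreg$. Fix $T>0$ and write $u=u_t$. Unless stated otherwise, limits are taken as $S,S'\nearrow\Z^3$, uniformly for $|t|\leq T$.

\emph{Step 1: local operators.} Let $\mathcal C$ be the set of $A\in\Amax$ such that $\|[A,u]P_{c,s}\|\to0$ for all $c,s$. It is a closed subspace. For $B\in\Amax$ we have $\|(1-P_{c',s})BP_{c,s}\|\to0$ as $c'\to\infty$, since for $B\in\cB_R$ the operator $BP^R_{c,s}$ has finite rank on $\cH_R$. With $P=P_{c,s}$ and $P'=P_{c',s}$, the identity
\[
[AB,u]P=A[B,u]P+[A,u]P'BP+[A,u](1-P')BP
\]
then shows that $\mathcal C$ is an algebra.

The bounds of Lemma~\ref{LR} tend to zero as $k\to\infty$. In case (A) this is because $\gamma s<2$ and $k!\geq(k/e)^k$. Hence $\mathcal C$ contains the fields of degree $0$. Next, $\Pi_\ell$ is the Haar average of the translations $e^{i\xi\cdot E_\ell}$, with $\xi$ in a bounded set. These commute with $P$, so Duhamel's formula gives
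\[
\|[\Pi_\ell,u]P\|\leq C\max_a\|[E^a_\ell,u]P\|\longrightarrow0 .
\]
The operators $W\Pi_\ell W'$, with words $W,W'$ in $U_\ell,U_\ell^*$, span a dense subspace of $\mathcal K(L^2(G))$. Thus $\fA_R\subset\mathcal C$ for every $R$.

\emph{Step 2: the cutoff.} Write $P_s:=P_{1,s}$ and fix $s<s'<1$. Lemma~\ref{moments} with $j=k$ and \eqref{KP} give
\[
\|\one(n_y>\rho_y^{s'})\,uP_s\|\leq\rho_y^{-ks'}\|K_y^kuP_s\|\leq C_{k,T}\,\rho_y^{-k(s'-s)} .
\]
Fix $k$ so large that the right side is summable in $y$. As $P^R_{s'}P_s=P_s$, we have for every $R\in\cS$
\[
\|(1-P_{s'})uP_s\|\leq\|[P^R_{s'},u]P_s\|+C_{k,T}\sum_{y\notin R}\rho_y^{-k(s'-s)}.
\]
The second term is small for large $R$. For fixed $R$ the first tends to zero by Step~1. If two projections satisfy $\|(1-q)p\|\leq\eps$, then $\|p\Psi\|\leq\|q\Psi\|+\eps$ for unit vectors, so $p\leq q+2\eps$. We conclude that
\begin{equation}\label{sandwich}
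uP_su^*\leq P_{s'}+o(1).
\end{equation}

Let $f\in C_c[0,1)$ be nonincreasing. For small $\delta>0$ put $c_j:=f(j\delta)-f((j+1)\delta)\geq0$. Both finite sums $\sum_jc_jP_{j\delta}$ and $\sum_jc_jP_{(j+1)\delta}$ tend to $f(N)$ in norm as $\delta\to0$. So \eqref{sandwich} implies $uf(N)u^*\leq f(N)+o(1)$. The same holds with $u^*$ in place of $u$, which gives the opposite inequality. Thus $\|[f(N),u]\|\to0$. By linearity and density this holds for all $f\in C_c[0,1)$.

\emph{Step 3: conclusion.} Let $A,B\in\fA_R$ and $F=f(N)$. For some $s<1$ we have $F=P_sF=FP_s$. By Steps 1 and 2, applied to $u$ and $u^*$,
\[
[AFB,u]=[A,u]P_sFB+A[F,u]B+AFP_s[B,u]\longrightarrow0 .
\]
By Lemma~\ref{structure}(i), the net $\alpha^S_t(L)$ is Cauchy for every $L\in\fL_\rho$, uniformly for $|t|\leq T$. The limits are isometric *-endomorphisms. The group law and strong continuity pass to the limit. Finally, $\alpha^S_t(A)L=\alpha^S_t(A\,\alpha^S_{-t}(L))$ converges to $\alpha_t(A)L$ for $A\in M(\fL)$, and likewise with $L$ on the left.
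\end{proof}

For the Hamiltonian of \cite{GR17}, the strict limit on $\Amax$ must agree with the norm limit obtained there. Thus $(\Lreg,\alpha)$ is a C*-dynamical system for the same time evolution, and by Theorem~\ref{reps} it carries exactly the regular representations.

\subsection{Sharpness of the existence theorem.}

We first show that the range $\gamma\leq2$ in case (A) is the largest possible one.

\begin{Theorem}\label{sharp}
For every $G$ there is a translation invariant admissible interaction, with $\sigma=0$, such that for every $\gamma>2$ the net $\alpha^S_t(L)$ fails to converge for some $L\in\fL_\gamma$ and $|t|\leq1$. If the centre of $G$ has positive dimension, the interaction can be chosen gauge invariant.
\end{Theorem}

\begin{proof}
We use conserved electric fields as the spring constants of a nearly harmonic chain.

\emph{The interaction.} Choose a point of a maximal torus $\T$ with trivial stabilizer in the Weyl group. The nearby conjugacy classes are parametrized by a ball $O\subset\R^\nu$ about $0$, where $\nu=\dim\T$. Multiplication by the modulus of the Weyl denominator identifies the square integrable class functions supported there with $L^2(O)$. It turns $E^2$ into a flat Laplacian plus a constant \cite[Ch.~II, \S3]{Hel}. Apply this to class functions of a plaquette holonomy, on which all four $E_\ell^2$ act as $E^2$. After rescaling the coordinate $q\in O$, the electric energy of the plaquette is $\frac12p^2+{\rm const}$, with $p=-i\nabla_q$.

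There are real class functions $z=(z^1,\dots,z^\nu)$, polynomial in the entries of $U,U^*$, such that
\[
z(q)=q+O(|q|^{12}).
\]
To obtain them, interpolate the required jets along the Weyl orbit by trigonometric polynomials and average over the Weyl group. The result is a combination of characters.

Let $z(x)$ denote $z$ evaluated on $U_{\square(x,3)}$. Choose $\xi$ such that $\tau\mapsto e^{i\tau\xi\cdot T}$ embeds $\R/2\pi\Z$ in $G$, and put $m_\ell:=\xi\cdot E_\ell$. Some polynomial on $G$ is an eigenvector of $m_\ell$ with eigenvalue $1$. Its powers and their conjugates show that each integer $m$ is an eigenvalue, with an eigenvector on which $n_\ell\leq C(1+|m|)$. Our interaction is
\[
\sum_x\Big(m_{(x,3)}\,|z(x)|^2+m_{(x+e_3,3)}\,z(x)\cdot z(x+2e_1)+m_{(x+2e_3,3)}\,z^1(x)\Big).
\]
Each term is assigned to the graph formed by its plaquettes, the straight path joining their base points, and the vertical path from $x$ through its vertical link. The interaction is gauge invariant if $\xi$ is central. The $m_\ell$ of the vertical links are conserved.

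\emph{The chain.} Given $\gamma>2$, fix $\mu$ with $2<4\mu<\gamma$ and a large even integer $\kappa$. Let $\sM$, $\eps_j$, $h_\eta$ and $\phi_t$ be as in Lemma~\ref{chain}, and put $x_j:=2je_1$ for $1\leq j\leq n$. We fix the integer eigenvalues
\[
m_{(x_j,3)}=\tfrac12\sM_{jj},\qquad m_{(x_j+e_3,3)}=\sM_{j,j+1}\quad(j<n),\qquad m_{\ell^*}=-\eps_n^{-1},
\]
where $\ell^*:=(x_n+2e_3,3)$. All other vertical links are in the constant state. Let $S'=S_{2n+4}$, and let $S$ be $S'$ with the link $\ell^*$ removed. Both exhaust the lattice as $n\to\infty$. The $n$ disjoint plaquettes at the $x_j$ decouple from the remaining variables. On $C_c^\infty(O^n)$ their Hamiltonian is, up to a constant,
\[
H_\eta=\tfrac12\sum_jp_j^2+\tfrac12\sum_{j,k}\sM_{jk}\,z(q_j)\cdot z(q_k)-\eta\,\eps_n^{-1}z^1(q_n),
\]
with $\eta=0$ for $S$ and $\eta=1$ for $S'$.

Let $J=\prod_j\chi(q_j)$, where $\chi\in C_c^\infty(O)$, $0\leq\chi\leq1$, and $\chi=1$ near $0$. The functions $1-\chi$, $\nabla\chi$, $\Delta\chi$ and $\chi\cdot(z-q)$ are $O(|q|^{12})$. The coefficients of the terms containing $q_j$ are $O(\eps_j^{-4})$. Hence Lemma~\ref{chain} gives, with constants independent of $n$ and $\kappa$,
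\[
\|(H_\eta J-Jh_\eta)\phi_t\|\leq C\sum_j\Big(\big\||q_j|^{12}p_j\phi_t\big\|+\eps_j^{-4}\big\||q_j|^{12}\phi_t\big\|\Big)\leq C\sum_j\eps_j^2\leq C\kappa^{-2}.
\]
By Duhamel's formula, $\|e^{-itH_\eta}J\phi_0-J\phi_t\|\leq C\kappa^{-2}$ for $0\leq t\leq1$. The same moment bounds give $(J\phi_t,z^1(q_1)J\phi_t)=(\phi_t,q_1^1\phi_t)+O(\kappa^{-2})$.

Let $\Psi_n\in\cH$ be the product of $J\phi_0$, the chosen unit eigenvectors, and the reference vector elsewhere. With $A:=z^1(x_1)\in\Amax$, Lemma~\ref{chain} now yields
\begin{equation}\label{signal}
\int_0^1\big(\Psi_n,(\alpha^{S'}_t(A)-\alpha^S_t(A))\Psi_n\big)\,dt=\kappa^{-1}+O(\kappa^{-2})\geq\frac1{2\kappa}
\end{equation}
for all $n$, once $\kappa$ is fixed large enough.

\emph{The cutoff.} Put $s:=4\mu/\gamma<1$. The vertical links above $x_j$ have $n_\ell\leq C\kappa^2j^{4\mu}$, so they satisfy the cutoff $P_{c,s}$ for large $c$. On the $j$-th plaquette we have $\|n_\ell\Psi_n\|\leq C\eps_j^{-1}\leq C\kappa j^\mu$. Hence
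\[
\|(1-P_{c,s})\Psi_n\|^2\leq C\kappa^2c^{-2}\sum_jj^{-6\mu},
\]
which is small for large $c$, uniformly in $n$. Fix such a $c$, and take $L\in\fL_\gamma$ with $P_{c,s}\leq L\leq1$. Then \eqref{signal} remains true in absolute value, with lower bound $1/(4\kappa)$, if the right hand vector $\Psi_n$ is replaced by $L\Psi_n$.

Suppose that $\alpha^S_t$ converged pointwise on $\fL_\gamma$ for all $|t|\leq1$. Then $\alpha^S_t(A)L=\alpha^S_t(A\alpha^S_{-t}(L))$ would converge in norm, and the modified integral would tend to zero by dominated convergence. This is a contradiction.
\end{proof}

The next theorem shows that the locally uniform norm convergence of \cite[Theorem~3.2]{GR17} does not extend to the $\theta$-term.

\begin{Theorem}\label{theta}
Let $\sigma=0$, and let $\Phi$ be the sum of a bounded interaction and the term \eqref{thetaterm} with $\theta\neq0$. Let $\ell_0=(0,1)$ and $A=\Pi_{\ell_0}\in\fA_{\ell_0}$. Then for every $n\geq1$
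\[
\limsup_{t\to0}\big\|\alpha^{S_{n+1}}_t(A)-\alpha^{S_n}_t(A)\big\|=1 .
\]
\end{Theorem}

\begin{proof}
Put $x_j:=je_1$ and $\square_j:=\square(x_j,3)$ for $0\leq j\leq n$, and let $\Gamma$ be the set of links of these plaquettes. Of the $\square_j$, only $\square_n$ is not contained in $S_n$. We call the links $(x_j,3)$ the control links.

Let $e\in\C^d$ be a highest weight vector of nonzero weight. We identify this weight with a Hermitian matrix $\xi=\sum_a\xi^aT^a$ in the Cartan algebra. For $M\in\mathbb N$ let $\chi_M\in L^2(G)$ be the normalization of $(e,Ue)^M$. It is an eigenvector of $\xi\cdot E$ and of $E^2$, with eigenvalues $M|\xi|^2$ and $M^2|\xi|^2+O(M)$. Hence
\[
\|(E^a-M\xi^a)\chi_M\|=O(M^{1/2}).
\]
For $\phi\in C^\infty(G^\Gamma)$, let $\Psi_M(\phi)$ be the product of $\phi$, of $\chi_M$ on each control link, and of the reference vector elsewhere.

Let $H:=H_{S_{n+1}}$. Let $H'$ be $H_{S_n}$ plus the electric energy of the other links of $S_{n+1}$. This addition does not change the evolution of $A$. Take $\tau_0$ from Lemma~\ref{echo}. Let $w(\tau)$ be the propagator generated by $M^{-1/2}H$ on $[0,\tau_0]$ and by $-M^{-1/2}H'$ on $[\tau_0,2\tau_0]$, and write $X(\tau):=w(\tau)^*Xw(\tau)$.

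\emph{Approximate equations of motion.} Lemma~\ref{moments} with $j=k=1$ gives $\|E^a_\ell(\tau)\Psi_M(\phi)\|=O(M)$ for all $\ell$. The commutators of $E^a_\ell$ with $H$ and $H'$ have degree one. Integrating them gives $\|(E^a_\ell(\tau)-E^a_\ell)\Psi_M(\phi)\|=O(M^{1/2})$. Thus on $\Psi_M(\phi)$ the operator $E^a_\ell(\tau)$ equals $M\xi^a+O(M^{1/2})$ for control links, and it is $O(M^{1/2})$ for all other links. The $\tilde E$ of a control link multiplies only $B_3(x_j+e_3)$, which does not involve $\Gamma$.

Let $X$ range over the entries of $U_\ell,U_\ell^*$ and the operators $p^a_\ell:=M^{-1/2}E^a_\ell$, for $\ell\in\Gamma$. By the preceding estimates, the Heisenberg equations read
\begin{equation}\label{approx}
\tfrac d{d\tau}X(\tau)\Psi_M(\phi)=f_X\big(U(\tau),p(\tau)\big)\Psi_M(\phi)+O(M^{-1/2}).
\end{equation}
Here $f$ is the vector field of the classical system in Lemma~\ref{echo}, namely that of $h$ for $\tau<\tau_0$ and that of $-h'$ for $\tau>\tau_0$. Each $f_X$ is a polynomial. Its monomials contain at most one momentum, which we place on the right at a cost of $O(M^{-1/2})$.

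\emph{The classical limit.} Let $X^{\rm cl}(\tau)\in C^\infty(G^\Gamma)$ be the classical solution with zero initial momenta, as a function of the initial position. Put
\[
\Delta(\tau,\phi):=\max_X\ \limsup_{M\to\infty}\big\|\big(X(\tau)-X^{\rm cl}(\tau)\big)\Psi_M(\phi)\big\| .
\]
We claim that $\Delta(\tau,\phi)\leq C\|\phi\|_2(C_1\tau)^m/m!$ for all $m$ and $\phi$. For $m=0$ this follows from \eqref{approx}, because the forces are bounded and $p^a_\ell\Psi_M(\phi)\to0$. For the induction step, write the difference of a monomial and its classical value as
\[
\sum_iX_1\cdots X_{i-1}\,(X_i-X_i^{\rm cl})\,X_{i+1}^{\rm cl}\cdots X^{\rm cl}_l .
\]
The left factors are contractions. The right factors multiply $\phi$ by a smooth function which is bounded uniformly in $\tau$. Integration of \eqref{approx} and Fatou's lemma for bounded integrands then give the claim for $m+1$. Hence $\Delta=0$.

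Put $w:=w(2\tau_0)$, and let $F:=(p^a_{\ell_0})^{\rm cl}(2\tau_0)$ be the function from Lemma~\ref{echo}. Since $Ap^a_{\ell_0}=0$ and $\Delta=0$,
\[
Aw\,\Psi_M(F\phi)=Ap^a_{\ell_0}w\,\Psi_M(\phi)+o(1)=o(1).
\]
As $F\neq0$ almost everywhere, the functions $F\phi$ are dense in $L^2(G^\Gamma)$. So $Aw\Psi_M(1)\to0$, whereas $A\Psi_M(1)=\Psi_M(1)$. Therefore $\|w^*Aw-A\|\to1$. This is the norm in the theorem at $t=-\tau_0M^{-1/2}$, and a difference of two projections has norm at most one.
\end{proof}

\subsection{Ground states and KMS states for the global dynamics.}

From now on we assume that $\Phi$ is translation invariant. We take $\fL=\fL_\gamma$ with $3/2<\gamma\leq2$, or, if $\Phi$ is bounded, also $\fL=\Lreg$. Let $\fL_R$ denote $\fL^\rho_R$ in the first case and $C^*(\bigcup_\rho\fL^\rho_R)$ in the second. These algebras have dense union, and $\fL_R$ preserves $\cH_S$ for $S\supset R$.

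\begin{Theorem}\label{states}
The system $(\fL,\alpha)$ has a ground state, and a KMS state for every inverse temperature $\beta>0$. They can be chosen to have bounded electric energy density.
\end{Theorem}

\begin{proof}
Let $\varphi_n$ be a ground vector state, or the Gibbs state, of $H_{S_{2n}}$ on $\cH_{S_{2n}}$. We regard it as a state of $\cB(\cH)$. Then $\varphi_n(H_{S_{2n}})\leq Cn^3$. For the ground state this follows from \eqref{stab}. For the Gibbs state, convexity of the logarithm of the partition function $\mathcal Z$ gives
\[
\varphi_n(H_{S_{2n}})\leq\tfrac2\beta\big(\log\mathcal Z(\beta/2)-\log\mathcal Z(\beta)\big),
\]
and \eqref{stab} gives $\mathcal Z(\beta/2)\leq e^{Cn^3}$ and $\mathcal Z(\beta)\geq e^{-Cn^3}$. Using \eqref{stab} again, we get $\sum_\ell\varphi_n(E_\ell^2)\leq Cn^3$.

Let $\omega_n$ be the average of the translates of $\varphi_n$ by the sites $y\in S_n$. Then $\omega_n(n_\ell^2)\leq C$ for all $n$ and $\ell$. As in \eqref{tight}, $\omega_n(1-P_{c,s})\leq Cc^{-2}$ if $2\gamma s>3$. (For $\Lreg$ use $\gamma=2$.) Let $\omega$ be a weak* limit point of $(\omega_n)$ in $\cB(\cH)^*$. By Lemma~\ref{structure}(iii) it has norm one on $\fL$. Its restriction to $M(\fL)$ is therefore the canonical extension of a state of $\fL$, and it satisfies \eqref{density}.

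Let $\hat h(\lambda)=\int h(t)e^{it\lambda}dt$ be smooth with compact support. By \cite[Props.~5.3.12 and 5.3.19]{BR}, the KMS condition is equivalent to
\[
\int h(t)\,\omega(L'\alpha_t(L))\,dt=\int h(t+i\beta)\,\omega(\alpha_t(L)L')\,dt
\]
for all such $h$ and all $L,L'$, and the ground state condition is equivalent to the vanishing of the left side whenever ${\rm supp}\,\hat h\subset(-\infty,0)$. Let $L,L'\in\fL_R$ and $R\subset S_n$. Each translate of $\varphi_n$ satisfies the relevant identity for its own dynamics $\alpha^{S_{2n}+y}$, and $S_{2n}+y\supset S_n$. By Theorem~\ref{main} and dominated convergence, the identity passes to $\omega$.
\end{proof}

\section{Gauge transformations and constraint enforcement.}\label{Gauge}

A finitely supported map $\zeta:\Lambda^0\to G$ acts by a unitary $\hat W_\zeta\in\Amax$, cf.\ \cite[Sect.~4]{GR17}. This unitary fixes $\Omega$, normalizes every $\fA_S$ and commutes with every $n_\ell$. Assume now also that each $\Phi_Z$ is gauge invariant. Then $\hat W_\zeta$ commutes with each $H_S$, so $\alpha_t(\hat W_\zeta)=\hat W_\zeta$ by Theorem~\ref{main}.

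On $\fL_R$ the action ${\rm Ad}\,\hat W_\zeta$ depends only on the values of $\zeta$ in $R$. It therefore extends to a strongly continuous action of the compact group $G^{\Lambda^0}$ on $\fL$, which commutes with $\alpha$. Averaging the states of Theorem~\ref{states} over this group makes them gauge invariant.

The Gauss law is the stronger condition that $\omega(\hat W_\zeta)=1$ for all $\zeta$. Let $\fO\subset\fL$ be the fixed point algebra. Let $\mathfrak I\subset\fO$ be the ideal of those elements which annihilate the gauge invariant vectors in every representation of $\fL$. Both are $\alpha$-invariant, so $\alpha$ descends to a strongly continuous automorphism group of the algebra of physical observables $\fO/\mathfrak I$.

\begin{Theorem}
There is a state of $\fL$ which satisfies the Gauss law and defines a ground state of $\fO/\mathfrak I$. The same holds for KMS states, for every $\beta>0$.
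\end{Theorem}

\begin{proof}
Repeat the proof of Theorem~\ref{states} with $H_{S_{2n}}$ restricted to the gauge invariant vectors of $\cH_{S_{2n}}$. This subspace contains $\Omega$, so the energy and partition function bounds remain valid. The limit state satisfies $\omega(\hat W_\zeta)=1$, and hence it vanishes on $\mathfrak I$. It has norm one on $\fO$, because the elements $L$ of Lemma~\ref{structure}(iii) are gauge invariant. The algebras $\fO\cap\fL_R$ preserve the gauge invariant part of $\cH_S$ for $S\supset R$, so the integral identities hold on them. Their union is dense in $\fO$, as one sees by averaging over $G^{\Lambda^0}$.
\end{proof}

\section{Conclusions.}

Lattice QCD with a $\theta$-term and an improved electric energy defines a C*-dynamical system on the explicit algebra $\fL_2$. All its representations are regular, and it has ground and equilibrium states, also after the Gauss law is imposed. For the Kogut--Susskind Hamiltonian, the algebra $\Lreg$ carries both the dynamics and exactly the regular representations. The following questions are not settled here.
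\begin{itemize}
\item[(1)] The exponent $2$ is optimal for the admissible class, but for semisimple $G$ our example is not gauge invariant. We do not know the optimal exponent for the particular interaction \eqref{thetaterm}.
\item[(2)] General interactions of degree two in the electric field are not covered, nor are the terms (I2) when $\sigma\neq0$.
\item[(3)] We have not addressed the uniqueness of ground states, a question raised in \cite{GR17}.
\end{itemize}

\section{Appendix}

\begin{Lemma}\label{chain}
Let $\mu>\frac12$, $\kappa\geq1$, $a_0=0$, and $a_j=\lceil j^\mu\rceil$, $\eps_j=(\kappa a_j)^{-1}$ for $j\geq1$. Define the symmetric $n\times n$ matrix $\sM$ by
\[
\sum_{j,k}\sM_{jk}\,q_j\cdot q_k=\kappa^2\sum_{j=1}^na_j^2\,|a_jq_j-a_{j-1}q_{j-1}|^2,\qquad q_j\in\R^\nu .
\]
For $\eta\in\{0,1\}$ let $h_\eta=\frac12\sum p_j^2+\frac12\sum\sM_{jk}\,q_j\cdot q_k-\eta\,\eps_n^{-1}q_n^1$ on $L^2(\R^{\nu n})$. Let $\phi_0$ be the normalized ground state of $h_0$, and let $\phi_t=e^{-ith_\eta}\phi_0$. Then for every integer $m\geq0$, with constants independent of $n,\kappa,j,t$,
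\[
\big\||q_j|^m\phi_t\big\|\leq C_m\eps_j^{m/2},\qquad\big\||q_j|^mp_j\phi_t\big\|\leq C_m\eps_j^{m/2-1},
\]
\[
\int_0^1(\phi_t,q^1_1\phi_t)\,dt=\eta\,\kappa^{-1}+O(\kappa^{-2}).
\]
\end{Lemma}

\begin{proof}
In the variables $a_jq_j$ the quadratic form is a weighted path Laplacian with a Dirichlet condition at $0$. Hence
\[
(\sM^{-1})_{jk}=\eps_j\eps_k\sum_{i=1}^{\min(j,k)}a_i^{-2}.
\]
Since $\sum a_i^{-2}<\infty$ and $a_1=1$, we obtain
\[
(\sM^{-1})_{jj}\leq C\eps_j^2,\qquad\|\sM^{-1}\|\leq\tr\sM^{-1}\leq C\kappa^{-2},\qquad(\sM^{-1})_{1n}=\eps_n/\kappa .
\]
Also $\sM_{jj}\leq C\eps_j^{-4}$.

Up to a phase, $\phi_t$ is the translate of the Gaussian $\phi_0$ along the classical trajectory which starts at rest at the origin. Only the first components move, and they are
\[
\bar q_j(t)=\eta\,\eps_n^{-1}\big((1-\cos t\sM^{1/2})\sM^{-1}\big)_{jn}.
\]
For any function $g$ the Cauchy--Schwarz inequality gives
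\begin{equation}\label{CS}
|(g(\sM)\sM^{-1})_{jn}|\leq C\|g(\sM)\|\,\eps_j\eps_n .
\end{equation}
Thus $|\bar q_j|\leq C\eps_j$. Similarly $|\dot{\bar q}_j|\leq\eps_n^{-1}(\sM^{-1})_{nn}^{1/2}\leq C$. By Jensen's inequality, the components of $q_j$ and $p_j$ have variances
\[
\tfrac12(\sM^{-1/2})_{jj}\leq C\eps_j\qquad\text{and}\qquad\tfrac12(\sM^{1/2})_{jj}\leq C\eps_j^{-2}.
\]
Since $p_j\phi_t$ is an affine function of $q$ times $\phi_t$, the two norm bounds follow from Gaussian moment estimates and the Cauchy--Schwarz inequality. Finally,
\[
\int_0^1\bar q_1(t)\,dt=\eta\,\kappa^{-1}-\eta\,\eps_n^{-1}\big(\sM^{-1/2}\sin(\sM^{1/2})\,\sM^{-1}\big)_{1n},
\]
and the last term is $O(\kappa^{-2})$ by \eqref{CS}.
\end{proof}

\begin{Lemma}\label{echo}
In the notation of the proof of Theorem~\ref{theta}, put $v(U):=\theta\,{\rm Im}\tr(\xi U)$. Consider on $T^*G^\Gamma$ the classical Hamiltonians
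\[
h=\tfrac12\sum_{\ell\in\Gamma}|p_\ell|^2+\sum_{j=0}^nv(U_{\square_j}),\qquad h'=h-v(U_{\square_n}).
\]
Start at $U\in G^\Gamma$ with zero momenta, follow $h$ for a time $\tau_0$, and then follow $-h'$ for the same time. There are $\tau_0>0$ and $a$ such that the final momentum $F(U):=p^a_{\ell_0}$ is nonzero for almost every $U$.
\end{Lemma}

\begin{proof}
The function $F$ is real analytic on the connected manifold $G^\Gamma$. So it suffices to find one $U$ for which the final $p_{\ell_0}$ is nonzero. Both Hamiltonians are invariant under simultaneous conjugation by the maximal torus $\T$. Hence they preserve the set of points with positions in $\T$ and momenta in its Lie algebra. There we write $U_{\square_j}=e^{i\vartheta_j}$ and regard $v$ as a function of $\vartheta$. The equations for $h$ give
\[
\ddot\vartheta_j=\nabla v(\vartheta_{j-1})-4\nabla v(\vartheta_j)+\nabla v(\vartheta_{j+1})\quad(0\leq j<n),\qquad\dot p_{\ell_0}=-\nabla v(\vartheta_0),
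\]
where the first term is absent for $j=0$. For $h'$ the term $\nabla v(\vartheta_n)$ is absent as well.

The gradient $\nabla v$ vanishes at a maximum of $v$ and equals $\theta\xi\neq0$ at $0$. So $|\nabla v|^2$ is not constant, and there is a point $\vartheta$ where $v''\nabla v\neq0$. As the Hessian $v''$ is symmetric, also $(v'')^n\nabla v\neq0$ there. Choose initial data with $\vartheta_j=\vartheta$ for all $j$.

Let $\vartheta_j(\tau)$ be the $h$-trajectory on $[0,\tau_0]$. Let $\vartheta'_j(\tau)$ be the $h'$-trajectory with the same data at $\tau_0$, and put $\delta_j:=\vartheta'_j-\vartheta_j$. All $\delta_j$ vanish to second order at $\tau_0$, and $\ddot\delta_{n-1}(\tau_0)=-\nabla v(\vartheta_n(\tau_0))$. The equations couple only neighbours. By induction on $j$, the $\delta_i$ with $i\leq n-j$ vanish to order $2j$ at $\tau_0$, and Taylor's formula gives
\[
\delta_{n-j}(\tau)=-\frac{(\tau_0-\tau)^{2j}}{(2j)!}\Big(v''(\vartheta)^{j-1}\nabla v(\vartheta)+O(\tau_0)\Big),\qquad1\leq j\leq n .
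\]
The final momentum is therefore
\[
\int_0^{\tau_0}\big(\nabla v(\vartheta'_0)-\nabla v(\vartheta_0)\big)\,d\tau=-\frac{\tau_0^{2n+1}}{(2n+1)!}\Big(v''(\vartheta)^n\nabla v(\vartheta)+O(\tau_0)\Big),
\]
which is nonzero for small $\tau_0$.
\end{proof}

\end{document}
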